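# A short proof of Gornet's theorem on deformations isospectral on functions but not on 1-forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gornet constructed continuous families of seven-dimensional three-step nilmanifolds that have the same spectrum on functions and the same marked length spectrum, but not the same spectrum on 1-forms. We give an elementary, self-contained proof of her theorem with a six-dimensional example. Eigenfunctions are transplanted by rotating their Fourier coefficients in the plane. The 1-form spectra are separated by summing the squared moduli of the entries of one 4×4 matrix.

## 1. Introduction

Two metrics on a closed manifold are *isospectral on $p$-forms* if the Hodge Laplacians $\Delta=d\delta+\delta d$ on $p$-forms have the same eigenvalues with multiplicity. They have the *same marked length spectrum* if, in every free homotopy class, the set of lengths of all closed geodesics is the same for both.

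**Theorem.** *There is a closed six-dimensional three-step nilmanifold $M=\Gamma\backslash G$ with a real-analytic family of metrics $g_s$, $s\in[0,\pi/2]$, induced by left-invariant metrics on $G$, with the following properties.*

**(a)** *All the $g_s$ are isospectral on functions.*

**(b)** *Each $g_s$ is isospectral on 1-forms to only finitely many $g_t$. Moreover, every parameter interval contains a subinterval on which the 1-form spectra are pairwise distinct.*

**(c)** *All the $g_s$ are locally isometric and have the same marked length spectrum.*

Parts (a) and (b) give the main theorem of Gornet's paper [Gt3], and part (c) adds its companion theorem on the marked length spectrum.

We also recover her disproof of the Ouyang–Pesce conjecture, which asserted that every isospectral deformation of a nilmanifold comes from the Gordon–Wilson construction by almost inner automorphisms. That construction preserves the spectrum on $p$-forms for all $p$ [GW, Go1], so it cannot produce the family $g_s$.

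### Previous results

Pairs of manifolds isospectral on functions but not on 1-forms were found by Gordon [Go1], Ikeda [I] and Gornet [Gt1, Gt2]. I know of two earlier routes to continuous families.

* **Gornet [Gt3]** uses seven-dimensional nilmanifolds. Isospectrality on functions rests on her representation-theoretic theorem for strictly nonsingular nilpotent groups [Gt1]. The marked length spectrum rests on a second general theorem [Gt2]. For 1-forms, she tabulates the Levi-Civita connection and examines the characteristic polynomial of a 7×7 matrix by computer algebra.

* **Schueth [S1, S2]** obtains families on $S^4\times S^3\times S^3$ and on compact Lie groups, among others. Isospectrality on functions follows from Gordon's torus-bundle principle [Go2], applied to isospectral families of matrix pencils. The 1-form spectra are separated using the formulas for the heat coefficient $a_2$ and curvature computations. These examples are not nilmanifolds, and heat invariants cannot separate examples like Gornet's, which have a common homogeneous cover and equal volume.

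### What is new

The existence theorem is Gornet's. The example and the proof are, to my knowledge, new, and the dimension of the nilmanifold drops from seven to six. The proof uses no general isospectrality theorem, representation theory of nilpotent groups, connection or curvature computation, heat asymptotics, or computer algebra.

The main theorem is proved in §§2–4 from Fourier series, elliptic regularity and discreteness of the spectrum. The second sentence of (b) also uses continuity of eigenvalues and Baire's theorem. Part (c) is read off from Hamilton's equations in §5.

Several ideas are borrowed.

* Gornet [Gt3] deforms by automorphisms that are isometric only modulo the centre, as we do.
* She also tests the 1-form spectrum on a character times the invariant forms [Gt1, Gt3].
* Using different isometries for different Fourier modes is the idea behind Gordon's torus method [Go2].
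* The unfolding in §3 is that of the Weil–Brezin transform [B].
* Section 5 uses the standard description of closed geodesics as translated geodesics, as in [E, Gt2].

## 2. The example

Write points of $\mathbb R^4$ as $w=(u,y,z)\in\mathbb R\times\mathbb R^2\times\mathbb R$. For $x\in\mathbb R^2$ put
$$T_xw=\bigl(u,\;y+ux,\;z+x\cdot y+\tfrac12|x|^2u\bigr).$$
Then $T_xT_{x'}=T_{x+x'}$, so $G=\mathbb R^2\times\mathbb R^4$ is a group under
$$(x,w)(x',w')=(x+x',\;w+T_xw').$$
The subgroup $\Gamma=(2\mathbb Z)^2\times\mathbb Z^4$ has fundamental domain $[0,2)^2\times[0,1)^4$. Let $M=\Gamma\backslash G$.

A basis of left-invariant vector fields is
$$X_j=\partial_{x_j},\qquad U=\partial_u+x\cdot\partial_y+\tfrac12|x|^2\partial_z,\qquad Y_j=\partial_{y_j}+x_j\partial_z,\qquad Z=\partial_z,$$
where $j=1,2$. The nonzero brackets are $[X_j,U]=Y_j$ and $[X_j,Y_j]=Z$, so $G$ is three-step nilpotent.

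For a unit vector $c\in\mathbb R^2$, let $g_c$ be the metric with orthonormal frame
$$X_1,\quad X_2,\quad U,\quad Y_1+c_1Z,\quad Y_2+c_2Z,\quad Z.$$
**The family in the theorem is $g_s=g_c$ with $c=(\cos s,\sin s)$.**

The dual coframe consists of $dx_1$, $dx_2$ and
$$\theta_0=du,\qquad \theta_j=dy_j-x_j\,du\quad(j=1,2),\qquad \theta_3=dz-x\cdot dy+\tfrac12|x|^2du-c_1\theta_1-c_2\theta_2. \tag{1}$$
In particular, the Riemannian measure is Lebesgue measure for every $c$.

To $\xi=(n,m,k)\in\mathbb R\times\mathbb R^2\times\mathbb R$ attach the polynomial
$$q_\xi(x)=n+m\cdot x+\tfrac12k|x|^2 .$$
Evaluating the covector $p\cdot dx+\xi\cdot dw$ on the frame shows that its squared length is
$$|p|^2+V_{c,\xi}(x),\qquad\text{where}\quad V_{c,\xi}=q_\xi^2+|\nabla q_\xi+kc|^2+k^2. \tag{2}$$

The example works because of the form of this potential. If $k=0$, it does not depend on $c$. If $k\ne0$, then $q_\xi$ is radial about the point $-m/k$, so rotating $c$ merely rotates the potential about that point.

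## 3. Functions: proof of (a)

Fix $R\in SO(2)$. We compare $g_c$ with $g_{Rc}$.

If $k\neq0$, let $\rho_\xi$ be the rotation of the plane with linear part $R$ and centre $-m/k$. Then $q_\xi\circ\rho_\xi=q_\xi$ and $(\nabla q_\xi)\circ\rho_\xi=R\,\nabla q_\xi$. If $k=0$, let $\rho_\xi$ be the identity. In both cases,
$$V_{Rc,\xi}\circ\rho_\xi=V_{c,\xi}. \tag{3}$$

Let $F$ be an eigenfunction of $(M,g_{Rc})$ with eigenvalue $\lambda$. Expand it in a Fourier series in $w$, and rotate each coefficient:
$$F=\sum_{\xi\in\mathbb Z^4}f_\xi(x)\,e^{2\pi i\,\xi\cdot w},\qquad \widetilde F=\sum_{\xi\in\mathbb Z^4}f_\xi(\rho_\xi x)\,e^{2\pi i\,\xi\cdot w}.$$

**Invariance.** For $a\in(2\mathbb Z)^2$ put
$$\xi^a=T_a^{\,t}\xi=(q_\xi(a),\,m+ka,\,k).$$
Comparing coefficients in $F(x+a,T_aw)=F(x,w)$ shows that $\Gamma$-invariance is equivalent to
$$f_{\xi^a}(x)=f_\xi(x+a)\qquad\text{for all }\xi\text{ and }a. \tag{4}$$
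For $k\ne0$ the centre of $\rho_{\xi^a}$ is $-m/k-a$, so $\rho_{\xi^a}(x)+a=\rho_\xi(x+a)$. This identity is trivial for $k=0$. Hence the rotated coefficients also satisfy (4).

**Norm.** By Parseval's identity,
$$\|F\|^2=\sum_\xi\int_{[0,2)^2}|f_\xi|^2 .$$
The terms with $k=0$ are unchanged in $\widetilde F$. If $k\ne0$, the frequencies $\xi^a$, $a\in(2\mathbb Z)^2$, are distinct. By (4), their terms add up to $\int_{\mathbb R^2}|f_\xi|^2$, which a rotation does not change. So the series for $\widetilde F$ converges in $L^2_{\rm loc}(G)$ to an element of $L^2(M)$, and $\|\widetilde F\|=\|F\|$.

**Equation.** By (2), the Laplacian of $g_c$ acts on the $\xi$-th coefficient as
$$-\partial_{x_1}^2-\partial_{x_2}^2+4\pi^2V_{c,\xi}.$$
The Euclidean Laplacian commutes with $\rho_\xi$. So, by (3), every term of $\widetilde F$ solves $\Delta_{g_c}\phi=\lambda\phi$ on $G$. Therefore $\widetilde F$ solves this equation as a distribution, and it is smooth by elliptic regularity.

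Thus $F\mapsto\widetilde F$ embeds the $\lambda$-eigenspace of $g_{Rc}$ in that of $g_c$. Exchanging the two metrics shows that the multiplicities are equal. ∎

## 4. One-forms: proof of (b)

Differentiating (1) gives
$$d\theta_0=0,\qquad d\theta_j=-dx_j\wedge\theta_0\quad(j=1,2),\qquad d\theta_3=\sum_{j=1}^2dx_j\wedge(c_j\theta_0-\theta_j). \tag{5}$$
Consider the following four-dimensional space of complex 1-forms on $M$:
$$\alpha=e^{i\pi x_1}(v_0\theta_0+v_1\theta_1+v_2\theta_2+v_3\theta_3),\qquad v\in\mathbb C^4 .$$

*These forms are coclosed, and the space is invariant under $\Delta$.* To see this, let $\Omega^{a,b}$ be spanned over $\mathbb C$ by the forms $e^{i\pi x_1}\omega$, where $\omega$ is a wedge product of $a$ of the $dx_j$ and $b$ of the $\theta_j$. By (5), $d$ maps $\Omega^{a,b}$ to $\Omega^{a+1,b}$. The complex-linear Hodge star maps $\Omega^{a,b}$ to $\Omega^{2-a,4-b}$. So $\delta=-{*}d{*}$ maps $\Omega^{a,b}$ to $\Omega^{a-1,b}$. Our space is $\Omega^{0,1}$, and both claims follow.

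Hence $\langle\Delta\alpha,\alpha\rangle=\|d\alpha\|^2$. Pointwise we have $|\alpha|^2=|v|^2$, and (5) gives
$$|d\alpha|^2=|i\pi v_0-v_1+c_1v_3|^2+|i\pi v_1-v_3|^2+|v_2-c_2v_3|^2+\pi^2|v_2|^2+(\pi^2+1)|v_3|^2 .$$
Expanding, and using $|c|=1$, we find that $\Delta$ acts on $v$ by the Hermitian matrix $\pi^2I+B$, where
$$B=\begin{pmatrix}0&i\pi&0&-i\pi c_1\\ -i\pi&1&0&i\pi-c_1\\ 0&0&1&-c_2\\ i\pi c_1&-i\pi-c_1&-c_2&3\end{pmatrix}.$$
The trace of $B^2$ is the sum of the squared moduli of the entries. So the 1-form spectrum of $g_s$ contains four numbers $\lambda_1,\dots,\lambda_4$ with
$$\sum_{j=1}^4(\lambda_j-\pi^2)^2=h(s):=13+4\pi^2+2\pi^2\cos^2s. \tag{6}$$

The function $h$ is bounded and injective on $[0,\pi/2]$. A fixed spectrum has only finitely many points in any bounded set, so it can satisfy (6) for only finitely many $s$. This proves the first sentence of (b), and with it Gornet's main theorem.

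For the second sentence, let $\mu_1(s)\le\mu_2(s)\le\cdots$ be the 1-form eigenvalues of $g_s$. They are continuous in $s$ by the min–max principle. For each four-element set $J\subset\mathbb N$, the set
$$S_J=\Bigl\{s:\ \sum_{j\in J}(\mu_j(s)-\pi^2)^2=h(s)\Bigr\}$$
is therefore closed. By (6), these countably many sets cover $[0,\pi/2]$. By Baire's theorem, every interval contains a subinterval lying in a single $S_J$. On that subinterval the 1-form spectrum determines $h(s)$, and hence $s$. ∎

## 5. Closed geodesics: proof of (c)

For $R\in SO(2)$, the map
$$\varphi_R(x,u,y,z)=(Rx,u,Ry,z)$$
is an automorphism of $G$. By (1), it is an isometry $(G,g_c)\to(G,g_{Rc})$. So the metrics on $M$ are locally isometric.

For $\gamma\in G$, let $L_c(\gamma)$ be the set of $\ell>0$ for which some unit-speed geodesic $\sigma$ of $(G,g_c)$ satisfies
$$\sigma(t+\ell)=\gamma\,\sigma(t)\qquad\text{for all }t. \tag{7}$$
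For $\gamma\in\Gamma$, this is the set of lengths of the closed geodesics of $(M,g_c)$ in the free homotopy class of $\gamma$. By symmetry, it suffices to prove that $L_c(\gamma)\subset L_{Rc}(\gamma)$.

Left translations are isometries, so $L_c(\gamma)$ depends only on the conjugacy class of $\gamma$ in $G$. Write $\gamma=(a,w_0)$ with $w_0=(u_0,y_0,z_0)$. The group law gives two rules, for $b\in\mathbb R^2$:

1. Conjugation by $(b,0)$ replaces $w_0$ by $T_bw_0$.
2. Conjugation by $(0,(0,b,0))$ replaces $z_0$ by $z_0-a\cdot b$.

**Case 1: $a=0$, and either $u_0\ne0$ or $y_0=0$.** By rule 1 we may assume $y_0=0$. Then $\varphi_R$ fixes $\gamma$, so $L_c(\gamma)=L_{Rc}(\gamma)$.

**Case 2: either $a\ne0$, or $a=0$, $u_0=0$ and $y_0\neq0$.** By rule 2 or rule 1 respectively, changing $z_0$ does not change the conjugacy class of $\gamma$.

Let $\sigma$ satisfy (7). Its momentum $p\cdot dx+\xi\cdot dw$ follows the flow of the Hamiltonian $\frac12(|p|^2+V_{c,\xi}(x))$. Thus $\xi=(n,m,k)$ is constant and, writing $q=q_\xi(x)$,
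$$\begin{aligned}
\dot u&=q,\\
\dot y&=qx+\nabla q+kc,\\
\dot z&=\tfrac12|x|^2q+(x+c)\cdot(\nabla q+kc)+k,\\
\ddot x&=-q\nabla q-k(\nabla q+kc)=-\dot u\,m-k\,\dot y .
\end{aligned}\tag{8}$$

We claim that $k=0$. Left translation by $\gamma$ is an isometry that shifts $\sigma$ along itself, so $T_a^{\,t}\xi=\xi$. In particular $ka=0$, which settles the case $a\ne0$. If $a=0$, then $x(t)$ has period $\ell$. Integrating the last equation of (8) over $[0,\ell]$ gives $u_0m+ky_0=0$. Since $u_0=0$ and $y_0\neq0$, again $k=0$.

When $k=0$, the speed does not depend on $c$, by (2). Also, $c$ enters (8) only through the constant term $m\cdot c$ in $\dot z$. Adding $t\,m\cdot(Rc-c)$ to the $z$-coordinate of $\sigma(t)$ therefore gives a unit-speed geodesic of $g_{Rc}$.

This geodesic satisfies (7) with $z_0$ replaced by $z_0+\ell\,m\cdot(Rc-c)$, that is, with a conjugate of $\gamma$. Hence $\ell\in L_{Rc}(\gamma)$. ∎

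**Remark.** The theorem holds in every dimension at least six, and in particular in Gornet's dimension seven: take the product of $(M,g_s)$ with a fixed flat torus.

* Part (a) persists because the eigenvalues of a product are the sums of the eigenvalues of its factors.
* Part (b) persists because the eigenforms of §4 pull back to eigenforms with the same eigenvalues.
* Part (c) persists because a closed geodesic in a product is a pair of closed, possibly constant, geodesics.
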